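\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CP{\mathbb{CP}}
\newcommand\I{\mathrm i}
\newcommand\Oscr{\mathscr O}
\newcommand\Cscr{\mathscr C}
\newcommand\Gscr{\mathscr G}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\CMIf{\mathrm{CMI_{full}}}
\newcommand\Of{\mathscr O_{\mathrm{full}}}
\newcommand\Ofc{\mathscr O_{\mathrm{full}}^{\mathrm c}}
\newcommand\bQ{\mathbf Q^{n-2}}

\begin{document}

\begin{center}
{\bf\LARGE A linear proof of the fibration theorem\\[1mm]
for Gauss maps of minimal surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

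\begin{quote}\small
\noindent{\bf Abstract}\ \
Alarc\'on and L\'arusson proved that the Gauss map and the flux define a Serre fibration on the space of full conformal minimal immersions of an open Riemann surface into $\R^n$. We give a short proof in which only linear equations are solved, and which shows that the map is a Hurewicz fibration. One extra application of Runge's theorem in each step of the construction makes the surfaces complete. This gives a direct proof of their second main theorem, on the homotopy type of the space of Gauss maps of complete minimal surfaces.

\smallskip
\noindent{\bf Keywords}\ \ Riemann surface, minimal surface, Gauss map, period problem, Hurewicz fibration, weak homotopy equivalence

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ Primary 53A10. Secondary 30F30, 32E30, 55R05

\smallskip
\end{quote}

\section{Introduction and main results}

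\noindent
A minimal surface in $\R^3$ has a meromorphic Gauss map. To pass from a meromorphic function back to a minimal surface, one must solve a period problem. Alarc\'on, Forstneri\v c, and L\'opez showed that on an open Riemann surface this can always be done \cite{AFL}. Alarc\'on and L\'arusson solved the problem in families, and deduced the homotopy type of the space of Gauss maps of complete minimal surfaces \cite{AL}. Our aim is to give short proofs of their two main theorems.

Throughout, $M$ is a connected open Riemann surface, $n\ge3$, and mapping spaces have the compact-open topology. Let $\pi:\C^n\setminus\{0\}\to\CP^{n-1}$ be the projection and $\bQ\subset\CP^{n-1}$ the quadric $z_1^2+\cdots+z_n^2=0$. By a \emph{form} we mean a holomorphic $1$-form $\omega$ on $M$ with values in $\C^n$. It is \emph{full} if its components are linearly independent, and \emph{null} if their squares sum to zero. Its class $[\omega]$ lies in $H^1(M,\C^n)$, the Fr\'echet space of forms modulo exact forms.

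Fix $x_0\in M$. Conformal minimal immersions $u:M\to\R^n$ correspond, up to translation, to zero-free null forms $\omega$ with $\Re[\omega]=0$, through
\begin{equation}\label{eq:W}
 \omega=2\partial u,\qquad u(x)=u(x_0)+\Re\int_{x_0}^x\omega .
\end{equation}
The Gauss map of $u$ is $\Gscr(u)=\pi\circ\omega:M\to\bQ$, and its flux is given by $[\omega]=\I\,\Flux(u)$. We call $u$ full if $\omega$ is, that is, if $\Gscr(u)(M)$ lies in no hyperplane. The spaces of full immersions and of full holomorphic maps to the quadric are denoted $\CMIf(M,\R^n)$ and $\Of(M,\bQ)$.

\begin{theorem}\label{th:fibration}
The map
\[
 (\Gscr,\Flux):\CMIf(M,\R^n)\to\Of(M,\bQ)\times H^1(M,\R^n)
\]
is a surjective Hurewicz fibration. In particular, it is a Serre fibration.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{AL}, and surjectivity is due to \cite{AFL}. The proof in \cite{AL} follows the scheme of \cite{AFL}, as do later variants such as \cite[Section 2]{AF}. At each step one finds zero-free multipliers with nearly the right periods on an arc. One then corrects them, and approximates them by holomorphic ones, by means of period dominating sprays and the implicit function theorem.

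We use neither sprays nor the implicit function theorem. The periods of $(1+g)\omega$ are affine in $g$, so solutions can be patched by partitions of unity. The function $1+g$ may have zeros, so we replace it by $e^{q(g)}$, where $q$ is an explicit entire function close to $\log(1+z)$ on a half-plane. The resulting error is absorbed by the next linear system. To keep $g$ in the half-plane, we use a homology basis whose loops have corners with irrational angles. One such basis serves all full forms at once, which is why the parameter space need not be compact.

Multipliers have been used to prescribe periods since \cite{GN,KS}. From \cite[Corollary 2.6]{AL} we borrow the idea of taking them of the form $1+\I x$, with $x$ real, along an arc. There the arc is adapted to the given compact family.

Let $\Ofc(M,\bQ)$ be the set of Gauss maps of complete full immersions. The following is \cite[Theorem 1.2]{AL}.

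\begin{theorem}\label{th:inclusion}
The inclusions
\[
 \Ofc(M,\bQ)\hookrightarrow\Of(M,\bQ)\hookrightarrow\Cscr(M,\bQ)
\]
are weak homotopy equivalences. They are homotopy equivalences if $M$ has finite topological type.
\end{theorem}

The original proof rests on the parametric h-principle for complete minimal surfaces \cite{AL2}. In Section \ref{sec:proofs} we prove the part of it that is needed, without Jorge--Xavier labyrinths. Section \ref{sec:fibre} identifies the fibre of $\Gscr$.

No result of \cite{AFL,AL,AL2} is used. Theorem \ref{th:fibration} needs only basic function theory on open Riemann surfaces \cite{Forster} and the two classical theorems below. A compact set in $M$ is \emph{Runge} if its complement has no relatively compact component.
\begin{itemize}
\item \emph{The Runge--Mergelyan theorem} \cite{Bishop}. A continuous function on a Runge compact set, holomorphic in its interior, is a uniform limit of functions in $\Oscr(M)$.
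\item \emph{Michael's selection theorem} \cite{Michael}. A lower semicontinuous map from a metrisable space to the nonempty closed convex subsets of a Fr\'echet space has a continuous selection.
\end{itemize}

\section{The main technical theorem}\label{sec:technical}

\noindent
All families are understood to be continuous in the parameter.

\begin{theorem}\label{th:technical}
Let $P$ be a metrisable space and $Q\subset P$ a closed subset. Let $\omega_p$ and $F_p\in H^1(M,\C^n)$ $(p\in P)$ be families of full forms and of classes, with $[\omega_p]=F_p$ for $p\in Q$. Then there is a family $h_p\in\Oscr(M)$ such that
\[
 [e^{h_p}\omega_p]=F_p\quad(p\in P),\qquad h_p=0\quad(p\in Q).
\]
\end{theorem}

This replaces \cite[Theorem 2.1]{AL}, which concerns cubes $P$ and includes an approximation statement that we do not need.

Let $r\le\infty$ be the first Betti number of $M$. Choose an exhaustion $K_1\Subset K_2\Subset\cdots$ of $M$ by nonempty smoothly bounded Runge compact sets, and a basis of $H_1(M,\Z)$ consisting of $r$ piecewise smooth loops $C_1,C_2,\ldots$, with the following properties.
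\begin{enumerate}
\item[(i)] $K_j\cup C_j$ is Runge and lies in $\mathring K_{j+1}$.
\item[(ii)] $C_j\setminus K_j$ is an embedded arc, traversed once. In some holomorphic coordinate it contains a corner $[0,\epsilon]\cup e^{\I\tau}[0,\epsilon]$, where $\tau/\pi$ is irrational.
\end{enumerate}
This is the usual handle decomposition. Take a strictly subharmonic Morse exhaustion function with distinct critical values. It has no local maxima, and its sublevel sets are Runge. Their first homology changes only when an arc is attached with both ends on the same component. Let $K_j$ be the sublevel set just below the $j$-th such critical value, and close up the arc inside $K_j$ to get $C_j$. The complement of $K_j\cup C_j$ in the sublevel set just above is a collar of its boundary, so $K_j\cup C_j$ is Runge. Bending the arc inside a small disc produces the corner. For $j>r$, put $C_j=\varnothing$ and continue the exhaustion with regular sublevel sets.

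For a form $\alpha$ and a class $F$, let $E_j(\alpha,F)$ denote the system of linear equations
\[
 \int_{C_k}(1+g)\,\alpha=F(C_k),\qquad 1\le k\le\min(j,r),
\]
in the unknown $g\in\Oscr(M)$. We seek solutions in the open convex set
\[
 U_j=\big\{g\in\Oscr(M): |g|<2^{-j}\text{ on }K_j,\ \ \Re g>-\tfrac12\text{ on }C_j\big\}.
\]

\begin{lemma}\label{lem:linear}
Let $\beta$ be a full form, $F\in H^1(M,\C^n)$, and $j\ge1$.

{\rm(a)} If $E_{j-1}(\beta,F)$ has a solution in $U_j$, then so does $E_j(\beta,F)$.

{\rm(b)} Let $g_0$ solve $E_j(\beta,F)$. If $\alpha$ is uniformly close enough to $\beta$ on $\Gamma_j=C_1\cup\cdots\cup C_j$ and $F'$ is close enough to $F$, then $E_j(\alpha,F')$ has a solution in $\Oscr(M)$ that depends continuously on $(\alpha|_{\Gamma_j},F')$ and equals $g_0$ whenever $g_0$ is a solution.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:technical} assuming Lemma \ref{lem:linear}]
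For $t\ge0$, define the entire function $q_t$ by
\[
 q_t(0)=0,\qquad q_t'(z)=\int_0^te^{-s(1+z)}\,ds .
\]
On the half-plane $\Re z>-\frac12$ we have $|q_t'(z)|\le2$ and $|q_t'(z)-(1+z)^{-1}|\le2e^{-t/2}$. Hence, on this half-plane,
\begin{equation}\label{eq:q}
 |q_t(z)|\le2|z|,\qquad |q_t(z)-\log(1+z)|\le2e^{-t/2}|z| .
\end{equation}
We construct families of full forms $\omega_p^j$, equal to $\omega_p$ for $p\in Q$, such that
\begin{equation}\tag{$*_j$}
 E_j(\omega_p^j,F_p)\text{ has a solution in $U_j$ for every }p\in P .
\end{equation}
Since $E_0$ is the empty system, Lemma \ref{lem:linear}(a) lets us take $\omega_p^1=\omega_p$. Suppose that $\omega_p^j$ has been constructed.

\smallskip
\emph{Step 1: patching.} By $(*_j)$ and Lemma \ref{lem:linear}(b), near each $p_0\in P$ there is a family of solutions in $U_j$. We may assume that it vanishes on $Q$: take $g_0=0$ if $p_0\in Q$, and otherwise shrink the neighbourhood to miss $Q$. The solutions in $U_j$ form a convex set. A partition of unity therefore gives a family $g_p^j\in U_j$ $(p\in P)$ of solutions of $E_j(\omega_p^j,F_p)$, with $g_p^j=0$ for $p\in Q$.

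\smallskip
\emph{Step 2: removing the zeros.} Consider the full forms $\alpha_{p,t}=e^{q_t(g_p^j)}\omega_p^j$, and fix $p_0\in P$. We have $\Re g_p^j>-\frac12$ on $K_j\cup C_j\supset\Gamma_j$. So by \eqref{eq:q}, as $(p,t)\to(p_0,\infty)$, the form $\alpha_{p,t}$ tends uniformly on $\Gamma_j$ to
\[
 \beta=(1+g_{p_0}^j)\,\omega_{p_0}^j .
\]
This form is full, and $0$ solves $E_j(\beta,F_{p_0})$. By Lemma \ref{lem:linear}(b), $E_j(\alpha_{p,t},F_p)$ has a solution in $U_{j+1}$ for all $p$ near $p_0$ and all $t$ at least some threshold. Averaging these thresholds by a partition of unity, we get a continuous function $t(p)$ such that this holds with $t=t(p)$ for every $p\in P$. Set
\[
 h_p^j=q_{t(p)}(g_p^j),\qquad \omega_p^{j+1}=e^{h_p^j}\omega_p^j .
\]
Then $h_p^j=0$ for $p\in Q$, and $(*_{j+1})$ holds by Lemma \ref{lem:linear}(a).

\smallskip
By \eqref{eq:q}, $|h_p^j|\le2^{1-j}$ on $K_j$. Thus $h_p=\sum_jh_p^j$ is a family in $\Oscr(M)$ that vanishes for $p\in Q$. Since $g_p^j\to0$ and $\omega_p^j\to e^{h_p}\omega_p$ uniformly on compact sets,
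\[
 \int_{C_k}e^{h_p}\omega_p=\lim_{j\to\infty}\int_{C_k}(1+g_p^j)\,\omega_p^j=F_p(C_k)
\]
for every loop $C_k$ in the basis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $V_j=(\C^n)^{\min(j,r)}$, let $N_j$ be the kernel of the projection $V_j\to V_{j-1}$, and define
\[
 T_j:\Oscr(M)\to V_j,\qquad T_jg=\Big(\int_{C_k}g\beta\Big)_{k\le\min(j,r)} .
\]
We claim that
\begin{equation}\label{eq:closure}
 N_j\subset\overline{T_j(U_j)} .
\end{equation}
This is trivial if $j>r$, so let $j\le r$. Let $x$ range over the real continuous functions on $K_j\cup C_j$ that vanish on $K_j$. The integrals $\int_{C_j}x\beta$ form a real subspace of $\C^n$. If it were proper, there would be a complex linear functional $\lambda\ne0$ such that $\Re(\lambda\circ\beta)$ vanishes along $C_j\setminus K_j$. As $\beta$ is full, at the corner we can write
\[
 \lambda\circ\beta=\big(cz^{m-1}+O(z^m)\big)\,dz,\qquad c\ne0,\quad m\ge1 .
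\]
The two sides of the corner give $\Re c=\Re(ce^{\I m\tau})=0$. Then $m\tau\in\pi\Z$, contrary to (ii). So every vector in $\C^n$ is of the form $\int_{C_j}\I x\beta$. By (i), $\I x$ is a uniform limit on $K_j\cup C_j$ of functions in $\Oscr(M)$, and these eventually lie in $U_j$. This proves \eqref{eq:closure}.

The image of $T_j$ is a subspace of $V_j$, so it is closed and contains $N_j$. It also projects onto the image of $T_{j-1}$. By induction, $T_j$ is surjective. Choose a subspace $W\subset\Oscr(M)$ that $T_j$ maps isomorphically onto $V_j$.

(b) Restricted to $g_0+W$, the system $E_j(\alpha,F')$ is square, its coefficients are continuous in $(\alpha|_{\Gamma_j},F')$, and it is nonsingular for $\alpha=\beta$. Take its unique solution, given by Cramer's rule.

(a) The set $\Omega=T_j(U_j)$ is convex, and it is open because $T_j|_W$ is an isomorphism. Let $w\in\Omega$ and $v\in N_j$. For small $s>0$,
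\[
 w+v=(1-s)\,\frac{w}{1-s}+s\,\frac vs\in(1-s)\,\Omega+s\,\overline\Omega\subset\Omega .
\]
So, within $U_j$, the $j$-th period can be changed at will while the earlier ones are kept.
\end{proof}

\section{Proofs}\label{sec:proofs}

\noindent
To apply Theorem \ref{th:technical} we must lift Gauss maps to forms. In \cite[Lemma 5.1]{AFL} this is done with the Oka principle; here convexity suffices. The semicontinuity below is akin to the openness result \cite[Proposition 2.1]{ALo2}.

\begin{lemma}\label{lem:lift}
Let $P$ be metrisable and $Q\subset P$ closed. Let $s_p:M\to\C^n\setminus\{0\}$ be a family of continuous maps such that $\pi\circ s_p$ is holomorphic for $p\in P$ and $s_p$ is holomorphic for $p\in Q$. Then there is a family $a_p\in\Cscr(M,\C)$, vanishing for $p\in Q$, such that every $e^{a_p}s_p$ is holomorphic.
\end{lemma}

\begin{proof}
Let $A_p=\{a\in\Cscr(M,\C):e^as_p\text{ is holomorphic}\}$. Such functions $a$ exist locally, and any two differ by a holomorphic function. Since $H^1(M,\Oscr)=0$, the set $A_p$ is nonempty. It is a coset of $\Oscr(M)$, hence closed and convex.

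To check lower semicontinuity, fix $p_0$, $a\in A_{p_0}$, and $j$. The components of $e^as_{p_0}$ have no common zero, so there is $b\in\Oscr(M)^n$ with $b\cdot e^as_{p_0}=1$. For $p$ near $p_0$, the function $a'=a-\log(b\cdot e^as_p)$ is defined and close to $a$ on $K_{j+1}$. The map $e^{a'}s_p=s_p/(b\cdot s_p)$ depends only on $\pi\circ s_p$, so it is holomorphic on $\mathring K_{j+1}$. There, $a'$ differs from any element of $A_p$ by a holomorphic function. By Runge's theorem, $A_p$ contains a function close to $a'$, and hence to $a$, on $K_j$.

As $Q$ is closed, lower semicontinuity persists if we replace $A_p$ by $\{0\}$ for $p\in Q$. Now apply Michael's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fibration}]
The source and target are metrisable, and hence so is the mapping path space. It therefore suffices to lift homotopies of maps from a metrisable space $Y$. Put $P=Y\times[0,1]$ and $Q=Y\times\{0\}$. We are given a family $(G_p,F_p)$ $(p\in P)$ in the target and a lift $u_p$ for $p\in Q$.

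Fix a zero-free holomorphic $1$-form $\theta$ on $M$. Since $\pi$ is a fibre bundle, the maps $G_p$ lift to a family of continuous maps $s_p:M\to\C^n\setminus\{0\}$ with $s_p=2\partial u_p/\theta$ for $p\in Q$. Lemma \ref{lem:lift} gives a family of full zero-free null forms $\omega_p=e^{a_p}s_p\theta$ with $\pi\circ\omega_p=G_p$. For $p\in Q$ we have $\omega_p=2\partial u_p$, so $[\omega_p]=\I F_p$. Theorem \ref{th:technical} gives a family $h_p$, vanishing for $p\in Q$, with $[e^{h_p}\omega_p]=\I F_p$. By \eqref{eq:W},
\[
 u_p(x)=u_{(y,0)}(x_0)+\Re\int_{x_0}^xe^{h_p}\omega_p,\qquad p=(y,t)\in P,
\]
is the required lift. Every $\C^*$-bundle on $M$ is topologically trivial, so the same argument with $P$ a point and $Q=\varnothing$ proves surjectivity.
\end{proof}

We turn to Theorem \ref{th:inclusion}. The next statement is a special case of \cite[Theorem 6.1]{AL2}. Our deformation is a two-parameter variant of that of L\'opez and Ros \cite{LR}, whose version in $\R^n$ is also used in \cite{AL2}. Making different coordinates large on different pieces of an annulus is familiar from constructions of proper surfaces, such as \cite{ALo}.

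\begin{theorem}\label{th:complete}
Let $P$ be a compact metric space, $Q\subset P$ a closed subset, and $u_p$ $(p\in P)$ a family in $\CMIf(M,\R^n)$. Then there is a family $\tilde u_p$ in $\CMIf(M,\R^n)$, with the same fluxes, such that $\tilde u_p=u_p$ for $p\in Q$ and $\tilde u_p$ is complete for $p\notin Q$.
\end{theorem}

\begin{proof}
Put $\omega_p=2\partial u_p$ and $F_p=[\omega_p]$, and take a continuous function $\chi:P\to[0,1]$ with zero set $Q$. Use the unitary coordinates $z_\pm=(z_1\pm\I z_2)/\sqrt2$, $z_3,\ldots,z_n$ on $\C^n$, and define
\[
 \Lambda(a,b)(z_+,z_-,z_3,\ldots,z_n)=(e^{2a}z_+,\,e^{2b}z_-,\,e^{a+b}z_3,\ldots,e^{a+b}z_n).
\]
These maps preserve the null cone $2z_+z_-+z_3^2+\cdots+z_n^2=0$. Fullness is detected by the values at $n$ points of $K_1$, and $P$ is compact. So there is $\delta\in(0,1]$ such that $\Lambda(a,b)\omega_p$ is full for all $p$ and all $a,b\in\Oscr(M)$ with $|a|,|b|\le\delta$ on $K_1$.

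We run the induction of Theorem \ref{th:technical} with one change. At the end of Step 2, write $\alpha_p=e^{h_p^j}\omega_p^j$ and set
\[
 \omega_p^{j+1}=\Lambda\big(\chi(p)a_j,\chi(p)b_j\big)\,\alpha_p ,
\]
with $a_j,b_j\in\Oscr(M)$ chosen as follows. Let $R_j\subset K_{j+1}$ be a closed collar of the boundary of $K_{j+1}$, disjoint from $K_j\cup C_j$. Covering each of its annuli by two discs, write $R_j=\Delta_+\cup\Delta_-$, where each $\Delta_\pm$ is a finite union of pairwise disjoint closed discs. Both sets $K_j\cup C_j\cup\Delta_\pm$ are Runge. So for any $\nu>0$ we can arrange that
\[
 |a_j|,|b_j|<1/\nu\ \text{ on }K_j\cup C_j,\qquad
 \Re a_j>\nu\ \text{ on }\Delta_+,\qquad \Re b_j>\nu\ \text{ on }\Delta_- .
\]
For large $\nu$, the following three statements hold.
\begin{enumerate}
\item $|a_j|,|b_j|\le2^{-j}\delta$ on $K_j$. As this also held at the earlier stages, $\omega_p^{j+1}$ is full.
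\item Condition $(*_{j+1})$ holds.
\item If $\chi(p)\ge1/j$, every path crossing $R_j$ has $|\omega_p^{j+1}|$-length at least $1$.
\end{enumerate}
The first is clear. For (2), Step 2 shows that $E_j(\alpha_p,F_p)$ has a solution in $U_{j+1}$. By Lemma \ref{lem:linear}(b) and compactness of $P$, so does $E_j(\omega_p^{j+1},F_p)$ for large $\nu$ and all $p$. Now apply Lemma \ref{lem:linear}(a). For (3), note that
\[
 |\omega_p^{j+1}|\ge e^{2\chi(p)\nu}\mu_p\ \text{ on }R_j,\qquad\text{where }\mu_p=\min\big(|\alpha_{p,+}|,|\alpha_{p,-}|\big).
\]
By fullness, each $\mu_{p_0}$ has finitely many zeros in $R_j$. So it is positive on a thinner parallel closed band, and there $\mu_p$ has a positive lower bound for $p$ near $p_0$. By compactness, the $\mu_p$-lengths of paths crossing $R_j$ have a positive lower bound independent of $p$ and $\nu$. This gives (3).

The forms $\omega_p^j$ converge to the family
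\[
 \tilde\omega_p=e^{\sum h_p^j}\,\Lambda\Big(\chi(p)\sum a_j,\ \chi(p)\sum b_j\Big)\,\omega_p
\]
of full zero-free null forms. As before, $[\tilde\omega_p]=F_p$, and $\tilde\omega_p=\omega_p$ for $p\in Q$. On $K_{j+1}$ we have $\sum_{k>j}|h_p^k|\le1$, while $\sum_{k>j}|a_k|$ and $\sum_{k>j}|b_k|$ are at most $\frac12$. Hence $|\tilde\omega_p|\ge e^{-2}|\omega_p^{j+1}|$ on $R_j$. A divergent path crosses all but finitely many of the disjoint collars $R_j$. By (3), its $|\tilde\omega_p|$-length is infinite if $p\notin Q$. Define $\tilde u_p$ from $\tilde\omega_p$ by \eqref{eq:W}, with $\tilde u_p(x_0)=u_p(x_0)$.
\end{proof}

The last lemma takes the place of the general position theorem invoked in \cite{AL}.

\begin{lemma}\label{lem:full}
Let $G_p\in\Oscr(M,\bQ)$ be a family with a compact parameter space. There is a holomorphic map $\Xi:M\to\mathfrak{so}(n,\C)$ such that $e^{s\Xi}G_p$ is full for all $p$ and all $s>0$.
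\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be dense in $\mathfrak{so}(n,\R)$. For each $m$, choose distinct points $x_{m,1},\ldots,x_{m,m}$ in $K_{m+1}\setminus K_m$ so close together that their images under any one $G_p$ are within $1/m$ of each other. By Weierstrass interpolation, there is $\Xi$ with $\Xi(x_{m,k})=\xi_k$ for all $k\le m$.

Fix $p$ and $s>0$, and let $z$ be a cluster point of the sequence $G_p(x_{m,1})$. The closure of the image of $e^{s\Xi}G_p$ contains every $e^{s\xi_k}z$. It therefore contains $SO(n,\R)z=\bQ$, which lies in no hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inclusion}]
Consider the following property of a pair of spaces $Z\subset X$. Every map $G:B\to X$ from a closed unit ball of dimension $\ge0$ has a homotopy $G^t$, with $G^0=G$ and fixed on the boundary sphere $S$, such that $G^t(B\setminus S)\subset Z$ for $t>0$. This property implies that
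\begin{equation}\label{eq:local}
 Z\cap O\hookrightarrow O\text{ is a weak homotopy equivalence for every open }O\subset X .
\end{equation}
Indeed, a map $(B,S)\to(O,Z\cap O)$ stays in $O$ for small $t$, and so is compressed into $Z\cap O$ relative to $S$.

The pair $\Ofc(M,\bQ)\subset\Of(M,\bQ)$ has the property. To see this, lift $G$ to a family of immersions $u_p$ $(p\in B)$, using Theorem \ref{th:fibration} and the contractibility of $B$. Regard it as a family on $P=B\times[0,1]$ and apply Theorem \ref{th:complete} with $Q=(B\times\{0\})\cup(S\times[0,1])$. Then take Gauss maps.

The pair $\Of(M,\bQ)\subset\Oscr(M,\bQ)$ also has the property: take $G_p^t=e^{t(1-|p|)\Xi}G_p$, with $\Xi$ from Lemma \ref{lem:full}. Finally, $\bQ$ is a complex homogeneous manifold, so $\Oscr(M,\bQ)\hookrightarrow\Cscr(M,\bQ)$ is a weak homotopy equivalence by Grauert's Oka principle \cite[Chapter 5]{Forstneric}. This proves the first assertion.

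For the second we use absolute neighbourhood retracts (ANRs), as in \cite{AL}. If $M$ has finite topological type, then $\Cscr(M,\bQ)$ and $\Oscr(M,\bQ)$ are ANRs \cite[Proposition 7 and Theorem 9]{Larusson}. By a theorem of Toru\'nczyk \cite[Theorem 3.1]{Torunczyk}, a subspace $Z$ of an ANR $X$ that satisfies \eqref{eq:local} is an ANR. So $\Of(M,\bQ)$ and $\Ofc(M,\bQ)$ are ANRs too. A weak homotopy equivalence between ANRs is a homotopy equivalence.
\end{proof}

\section{The fibre of the Gauss map assignment}\label{sec:fibre}

\noindent
The fibre of $\Gscr$ was identified up to weak homotopy equivalence in \cite[Section 4]{AL}. Since Theorem \ref{th:technical} allows noncompact parameter spaces, it gives the homotopy type at once.

\begin{corollary}
Every fibre of $\Gscr:\CMIf(M,\R^n)\to\Of(M,\bQ)$ is homotopy equivalent to $\Oscr(M,\C^*)$.
\end{corollary}

\begin{proof}
Take $u$ in the fibre and put $\omega=2\partial u$ and $P=\Oscr(M,\C^*)$. By \eqref{eq:W}, the fibre is homeomorphic to $\R^n\times Q$, where $Q=\{\varphi\in P:\Re[\varphi\omega]=0\}$. Apply Theorem \ref{th:technical} to the forms $\varphi\omega$ and the classes $\I\,\Im[\varphi\omega]$ $(\varphi\in P)$. Then $(\varphi,t)\mapsto e^{th_\varphi}\varphi$ is a strong deformation retraction of $P$ onto $Q$.
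\end{proof}

\end{document}
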